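\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HQ}{{\mathbb H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\vcd}{{\rm vcd}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\PP}{{\mathcal P}}

\title{A short proof of the classification of the finite groups of Kleinian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jespers, Pita, del R\'{\i}o, Ruiz and Zalesskii determined the finite groups $G$ for which the unit group of $\Z G$ is virtually a direct product of free-by-free groups. We give a short proof of their theorem, based on the action of $G$ on the linear characters of an abelian subgroup of index $2$.
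\end{abstract}

Only for a few finite groups $G$ is the structure of the unit group $\Z G^*$ of the integral group ring known, even up to finite index. Higman \cite{Hig} settled the abelian case and decided when $\Z G^*$ is finite. Jespers, Leal and del R\'{\i}o \cite{JLR,JR,LR} found the groups for which it is virtually a direct product of free groups. Pita, del R\'{\i}o and Ruiz \cite{PRR} then introduced the larger class of groups of Kleinian type. Jespers, Pita, del R\'{\i}o, Ruiz and Zalesskii \cite{JPRRZ} classified these groups and proved that they are the ones for which $\Z G^*$ is virtually a direct product of free-by-free groups.

The proof in \cite{JPRRZ} is long. It computes the simple quotients of $\Q G$ family by family with strong Shoda pairs, analyses the possible $2$-groups on two and three generators, and needs a further argument for non-nilpotent groups. The extension to number fields by Olteanu and del R\'{\i}o \cite{OR} takes the classification as given. Recently Corveleyn, Janssens and Temmerman \cite{CJT} obtained a second proof of the non-nilpotent case, again with strong Shoda pairs, as part of a wider classification.

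The purpose of this paper is to prove the whole theorem by a shorter route. Apart from two easily recognized families, the non-abelian groups concerned have an abelian subgroup $N$ of index $2$. If the exponent of $N$ divides $4$ or $6$, there is no further condition. Otherwise it is $8$ or $12$, and conjugation must send every character of $N$ of maximal order to one of its powers. A linear map for which all non-zero vectors are eigenvectors is a scalar, and an argument of that kind (Proposition~\ref{Key}) produces all the remaining families at once, nilpotent or not.

We need some terminology to state the theorem. A group is {\em free-by-free} if it is an extension of a free group by a free group, either of which may be trivial. Two subgroups of a group are {\em commensurable} if their intersection has finite index in each; the ambient group will be the unit group of the algebra under discussion. Orders are $\Z$-orders. For an order $R$ in a simple rational algebra, $R^1$ is the group of its elements of reduced norm $1$. The group $G$ is of {\em Kleinian type} if each non-commutative simple quotient of $\Q G$ can be embedded in $M_2(\C)$ in such a way that $R^1$, for some (every) order $R$ in it, becomes a discrete subgroup of $\SL_2(\C)$.

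We keep the notation of \cite{JPRRZ}. Thus $g^h=h\inv gh$ and $(g,h)=ghg\inv h\inv$, the group $\GEN{a}_n$ is cyclic of order $n$, and $N:F$ has normal subgroup $N$ with quotient $F$. In the following list $t=(y,x)$, $t_i=(y_i,x)$ and $t_{ij}=(y_j,y_i)$, and $x$ inverts $t$ and every $t_i$. In $\W$, $\V$, $\U_1$ and $\U_2$ the subgroup to the left of the colon is central.
\begin{align*}
\W&=\big(\GEN{t}_2\times\GEN{x^2}_2\times\GEN{y^2}_2\big):\big(\GEN{\overline x}_2\times\GEN{\overline y}_2\big),\\
\W_{1n}&=\textstyle\big(\prod_{i=1}^n\GEN{t_i}_2\times\prod_{i=1}^n\GEN{y_i}_2\big)\rtimes\GEN{x}_4,\\
\W_{2n}&=\textstyle\big(\prod_{i=1}^n\GEN{y_i}_4\big)\rtimes\GEN{x}_4,\quad t_i=y_i^2,\displaybreak[0]\\
\V&=\big(\GEN{t}_2\times\GEN{x^2}_4\times\GEN{y^2}_4\big):\big(\GEN{\overline x}_2\times\GEN{\overline y}_2\big),\\
\V_{1n}&=\textstyle\big(\prod_{i=1}^n\GEN{t_i}_2\times\prod_{i=1}^n\GEN{y_i}_4\big)\rtimes\GEN{x}_8,\\
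\V_{2n}&=\textstyle\big(\prod_{i=1}^n\GEN{y_i}_8\big)\rtimes\GEN{x}_8,\quad t_i=y_i^4,\displaybreak[0]\\
\U_1&=\textstyle\big(\prod_{1\le i<j\le3}\GEN{t_{ij}}_2\times\prod_{k=1}^3\GEN{y_k^2}_2\big):\prod_{k=1}^3\GEN{\overline{y_k}}_2,\\
\U_2&=\textstyle\big(\GEN{t_{23}}_2\times\GEN{y_1^2}_2\times\GEN{y_2^2}_4\times\GEN{y_3^2}_4\big):\prod_{k=1}^3\GEN{\overline{y_k}}_2,\quad y_2^4=t_{12},\ y_3^4=t_{13},\displaybreak[0]\\
\T&=\big(\GEN{t}_4\times\GEN{y}_8\big):\GEN{\overline x}_2,\quad x^2=t^2,\\
\T_{1n}&=\textstyle\big(\prod_{i=1}^n\GEN{t_i}_4\times\prod_{i=1}^n\GEN{y_i}_4\big)\rtimes\GEN{x}_8,\\
\T_{2n}&=\textstyle\big(\prod_{i=1}^n\GEN{y_i}_8\big)\rtimes\GEN{x}_4,\quad t_i=y_i^{-2},\\
\T_{3n}&=\textstyle\big(\GEN{y_1^2t_1}_2\times\GEN{y_1}_8\times\prod_{i=2}^n\GEN{y_i}_4\big):\GEN{\overline x}_2,\quad x^2=t_1^2,\ t_i=y_i^2\ (i\ge2).
\end{align*}

Conditions (A)--(F) below form the main theorem of \cite{JPRRZ}. We add (X), through which the proof passes.

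\begin{maintheorem}\label{Main}
The following conditions on a finite group $G$ are equivalent.
\begin{itemize}
\item[(A)] $\Z G^*$ is commensurable with a direct product of free-by-free groups.
\item[(B)] For some (every) order $R$ in each simple quotient of $\Q G$, the group $R^1$ is commensurable with a free-by-free group.
\item[(C)] For some (every) order $R$ in each simple quotient of $\Q G$, the virtual cohomological dimension $\vcd(R^1)$ is at most $2$.
\item[(D)] $G$ is of Kleinian type.
\item[(E)] The simple quotients of $\Q G$ are fields, totally definite quaternion algebras, or algebras $M_2(K)$ with $K\in\{\Q,\Q(i),\Q(\sqrt{-2}),\Q(\sqrt{-3})\}$.
\item[(F)] $G$ is abelian, or it is a quotient of $A\times H$ with $A$ abelian and $A$, $H$ as in one of these cases:
\begin{enumerate}
\item $A$ has exponent $6$ and $H$ is $\W$, $\W_{1n}$ or $\W_{2n}$.
\item $A$ has exponent $4$ and $H$ is $\V$, $\V_{1n}$, $\V_{2n}$, $\U_1$ or $\U_2$.
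\item $A$ has exponent $2$ and $H$ is $\T$, $\T_{1n}$, $\T_{2n}$ or $\T_{3n}$.
\item $H=M\rtimes P$, where $M$ is an elementary abelian $3$-group, centralized by a subgroup $Q$ of index $2$ in $P$ and inverted by $P\setminus Q$, and either

$\bullet$ $A$ has exponent $4$ and $P=C_8$; or

$\bullet$ $A$ has exponent $6$, $P=\W_{1n}$ and $Q=\GEN{y_1,\dots,y_n,t_1,\dots,t_n,x^2}$; or

$\bullet$ $A$ has exponent $2$, $P=\W_{21}$ and $Q=\GEN{y_1^2,x}$.
\end{enumerate}
\item[(X)] Every non-linear irreducible complex character $\chi$ of $G$ has degree $2$, and either $\det\chi=1$ or the field of values $\Q(\chi)$ is $\Q$ or imaginary quadratic.
\end{itemize}
\end{maintheorem}

Our $\T_{3n}$ is the group that arises in the proof in \cite[Section 5]{JPRRZ} and is recorded in \cite[Section 2]{OR}. The statement in the arXiv version of \cite{JPRRZ} has independent factors $\GEN{t_i}_4$ for $i\ge 2$ instead of the relations $t_i=y_i^2$. This has to be a misprint: with that definition, a linear character with $y_1\mapsto e^{2\pi i/8}$, $y_2\mapsto1$ and $t_2\mapsto i$ would induce a quotient $M_2(\Q(e^{2\pi i/8}))$.

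Three substantial results are quoted both here and in \cite{JPRRZ}: Amitsur's theorem on character degrees, the Borel--Serre formula, and the virtual structure of three Bianchi groups. We also quote the Borel density theorem. In exchange we need neither strong approximation nor the indecomposability theorem of \cite{KR}. No result of \cite{JPRRZ}, \cite{OR} or \cite{CJT} is assumed, but we borrow some ideas. The use of Amitsur's theorem as a starting point comes from \cite{JPRRZ}, and our Section 6 is the treatment of $\U_1$ and $\U_2$ given there, rewritten with exterior powers. The cyclic algebras in Lemma~\ref{Induced} are also examined in \cite[Section 1]{OR}.

Section 1 collects the quoted results and the character theory. Sections 2 and 3 show that (A)--(E) are equivalent to (X). Section 4 proves that (F) implies (X), and Sections 5 and 6 prove the converse.

\section{Preliminaries}

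The unit groups of the orders in a finite dimensional semisimple rational algebra are finitely generated, virtually torsion-free and commensurable with one another (see \cite{Kle}). So the choice of $R$ never matters. Let $S=M_n(D)$ be a simple such algebra, with $D$ a division algebra. Let $K$ be the centre of $S$, $d$ its degree and $R$ an order in $S$. Then $R^*$ is commensurable with $Z(R)^*R^1$, and $Z(R)^*\cap R^1$ is finite. The group $R^1$ is finite if $S$ is a field or a totally definite quaternion algebra. We also use the following facts.
\begin{itemize}
\item[(Q1)] (Borel density \cite[Theorem 4.10]{PR}.) If $R^1$ is infinite, then the embedding $S\to\C\otimes_KS\cong M_d(\C)$ maps each subgroup of finite index in $R^1$ onto a Zariski dense subgroup of $\SL_d(\C)$.
\item[(Q2)] (Borel--Serre \cite[Theorem 11.4.4]{BS}.) $\vcd(R^1)=\dim Y-(n-1)$, where $Y$ is the symmetric space of the group of elements of reduced norm $1$ in $\R\otimes_\Q S$.
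\item[(Q3)] If $O$ is the ring of integers of $\Q$, $\Q(i)$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$, then $\SL_2(O)$ is virtually free-by-free. This is classical for $\Q$. See \cite[Lemmas 4.2 and 4.3]{WZ} for the next two fields, and the figure eight knot group \cite[p.~137]{MR} for the last. (All Bianchi groups are now known to be virtually free-by-cyclic \cite{Agol}.)
\item[(Q4)] (Amitsur \cite{Ami}, \cite[Theorem 12.11]{Isa}.) If $G$ is non-abelian and its irreducible characters have degree at most $2$, then $G$ has an abelian subgroup of index $2$ or $[G:Z(G)]=8$.
\end{itemize}
Note that (X) passes to quotient groups.

\begin{lemma}\label{Wedge}
Let $G$ be a non-abelian group which satisfies (X) and has no abelian subgroup of index $2$. Then $V=G/Z(G)$ is a $3$-dimensional space over $\F_2$, and $\overline g\wedge\overline h\mapsto(g,h)$ defines an isomorphism $\Lambda^2V\to G'$. In particular $Z(G)$, which contains $G'$, is not cyclic.
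\end{lemma}

\begin{proof}
By (Q4), $|V|=8$. The preimage of a cyclic subgroup of order $4$ in $V$ would be abelian of index $2$, so $V$ is elementary abelian. Thus $G'$ is central and the commutator induces a surjection $\Lambda^2V\to G'$. Since $\dim V=3$, every non-zero element of $\Lambda^2V$ is $\overline g\wedge\overline h$ with $\overline g,\overline h$ independent. It is not in the kernel, because $\GEN{Z(G),g,h}$ has index $2$ and so is not abelian.
\end{proof}

For the rest of this section $G$ is non-abelian, $N$ is an abelian subgroup of index $2$, $e$ is the exponent of $N$ and $x\in G\setminus N$. Let $\widehat N$ be the group of linear characters of $N$, and put $\lambda^x(a)=\lambda(a^x)$. We say that $\lambda\in\widehat N$ has {\em multiplier} $k$ if $\lambda^x=\lambda^k$. A multiplier, if there is one, is unique modulo the order of $\lambda$, and $k^2\equiv1$ modulo that order.

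The non-linear irreducible characters of $G$ are the induced characters $\lambda^G$ with $\lambda^x\ne\lambda$. The character $\lambda^G$ is afforded by
\begin{equation}\label{Rep}
\rho(a)=\begin{pmatrix}\lambda(a)&0\\0&\lambda^x(a)\end{pmatrix}\quad(a\in N),\qquad
\rho(x)=\begin{pmatrix}0&\lambda(x^2)\\1&0\end{pmatrix}.
\end{equation}
We write $\xi_r$ for a primitive $r$-th root of unity and set
$$\PP=\{(8,3),\ (8,5),\ (12,5),\ (12,7)\}.$$
These are the pairs $(r,k)$ with $r\in\{8,12\}$ and $k$ a unit other than $\pm1$ modulo $r$.

\begin{lemma}\label{Induced}
Let $\lambda\in\widehat N$ have order $r$, with $\lambda^x\ne\lambda$. Put $\chi=\lambda^G$ and $K=\Q(\chi)$.
\begin{enumerate}
\item $\det\chi=1$ if and only if $\lambda$ has multiplier $-1$ and $\lambda(x^2)=-1$.
\item $K$ is $\Q$ or imaginary quadratic if and only if $r$ divides $4$ or $6$, or $\lambda$ has a multiplier $k$ with $(r,k)\in\PP$.
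\item If the conditions in 2 hold and $\det\chi\ne1$, then the simple quotient $S$ of $\Q G$ belonging to $\chi$ is $M_2(K)$, and $K$ is one of the four fields in (E).
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is read off from (\ref{Rep}).

2. Put $\xi=\xi_r$ and $L=\Q(\xi)$. The character $\chi$ is $\lambda+\lambda^x$ on $N$ and zero elsewhere. So the automorphism $\xi\mapsto\xi^j$ fixes $\chi$ exactly when $\lambda^j\in\{\lambda,\lambda^x\}$. Hence $K=L$ if $\lambda$ has no multiplier, and $K$ is the fixed field of the involution $\xi\mapsto\xi^k$ if $\lambda$ has multiplier $k$. The case where $r$ divides $4$ or $6$ is clear. Otherwise $[L:\Q]\ge4$, and $K$ is as required exactly when $[L:\Q]=4$ and $\lambda$ has a multiplier $k\ne-1$. This excludes $r=5$ and $r=10$, where $-1$ is the only unit of order $2$, and leaves $\PP$.

3. The algebra $S$ is the rational span of $\rho(G)$ and has dimension $4[K:\Q]$. If $K=L$, then $S\subseteq M_2(K)$ and equality holds. If $\lambda$ has multiplier $k$, then (\ref{Rep}) shows that $S$ is the cyclic algebra $(L/K,\lambda(x^2))$. It splits provided that the root of unity $\lambda(x^2)\in K$ is a norm from $L$. If $k=-1$, then $K=\Q$, and $\lambda(x^2)=1$ by 1. For $(r,k)\in\PP$ the table exhibits a norm which generates the roots of unity of $K$.
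\[
\begin{array}{c|cccc}
(r,k)&(8,3)&(8,5)&(12,5)&(12,7)\\\hline
K&\Q(\sqrt{-2})&\Q(i)&\Q(i)&\Q(\sqrt{-3})\\
\text{element of }L&\xi&\xi&1+\xi&1+\xi\\
\text{its norm}&\xi^4&\xi^6&\xi^3&\xi^{10}
\end{array}
\]
The last two entries follow from $\xi^4-\xi^2+1=0$.
\end{proof}

\begin{lemma}\label{Criterion}
$G$ satisfies (X) if and only if either $e$ divides $4$ or $6$, or $e\in\{8,12\}$ and
\begin{itemize}
\item[$(*)$] every $\lambda\in\widehat N$ of order $e$ has a multiplier, and $\lambda(x^2)=-1$ whenever this multiplier is $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Proper divisors of $8$ and $12$ divide $4$ or $6$. So, by Lemma~\ref{Induced}, we only have to show that (X) forces $e$ to divide $8$ or $12$. A finite abelian group is generated by its elements of maximal order, so some $\lambda$ of order $e$ has $\lambda^x\ne\lambda$. If $\det\lambda^G\ne1$, part 2 of Lemma~\ref{Induced} gives the claim. Otherwise $\lambda^2$ has multiplier $-1$ and $\lambda^2(x^2)=1$. Then either $\lambda^4=1$, or parts 1 and 2 apply to $\lambda^2$. In both cases the order of $\lambda^2$ divides $4$ or $6$.
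\end{proof}

\section{Equivalence of (A) and (B)}

Free-by-free groups are torsion-free and their subgroups are free-by-free. Choose an order $R_j$ in each simple factor of $\Q G$, and a free abelian subgroup $L_j$ of finite index in $Z(R_j)^*$. Then $\Z G^*$ is commensurable with $\prod_j(L_j\times R_j^1)$, so (B) implies (A).

Conversely, let $\Z G^*$ be commensurable with a direct product $T=\prod_l T_l$ of non-trivial free-by-free groups. There are finitely many factors, as $T$ is finitely generated. Fix $R=R_j$; we may assume that $R^1$ is infinite. The group $\Gamma=R^1\cap T$ is torsion-free and has finite index in $R^1$. By (Q1) we may regard it as a Zariski dense subgroup of $\SL_d(\C)$, where $d\ge2$.

The Zariski closure of a non-trivial normal subgroup of $\Gamma$ is infinite and normal in $\SL_d(\C)$, so it is all of $\SL_d(\C)$. Two non-trivial normal subgroups of $\Gamma$ therefore cannot centralize each other, and hence they intersect non-trivially. But the kernels of the finitely many projections $\Gamma\to T_l$ have trivial intersection. So one of them is trivial, and $\Gamma$ is free-by-free. This proves (B).

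\section{Equivalence of (B), (C), (D), (E) and (X)}

If (E) holds, then each $R^1$ is finite or commensurable with one of the groups in (Q3), and these are discrete in $\SL_2(\C)$. So (E) implies (B) and (D). Since a free-by-free group has cohomological dimension at most $2$, (B) implies (C). Two implications remain.

\begin{proposition}
Each of (C) and (D) implies (X), and (X) implies (E).
\end{proposition}

\begin{proof}
Let $\chi$ be an irreducible character of degree $d\ge2$, and let $S=M_n(D)$ be the corresponding simple quotient. Let $p$ be the number of infinite places of its centre $K\cong\Q(\chi)$. Galois conjugate characters have the same Frobenius--Schur indicator. According as this is $1$, $0$ or $-1$, the algebra $\R\otimes_\Q S$ is therefore a product of $p$ copies of $M_d(\R)$, of $M_d(\C)$ or of $M_{d/2}(\HQ)$, where $\HQ$ denotes the real quaternions. In the last case $n\le d/2$. By (Q2),
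\begin{equation}\label{vcd}
\vcd(R^1)=p\delta-n+1,\qquad\text{with }\ \delta=\tfrac{d(d+1)}2-1,\quad d^2-1,\quad\tfrac{d(d-1)}2-1\ \text{ respectively.}
\end{equation}
If $d=2$, the exterior square of $\chi$ is $\det\chi$. So in that case $\det\chi=1$ if and only if the indicator is $-1$, that is, $S$ is a totally definite quaternion algebra.

For $d\ge3$, formula (\ref{vcd}) gives $\vcd(R^1)\ge d(d-1)/2\ge3$ in the first two cases and $\vcd(R^1)\ge d(d-2)/2\ge4$ in the third. Thus (C) forces $d=2$. So does (D). Indeed, an embedding $\psi:S\to M_2(\C)$ sends $K$ to scalars, because non-scalar matrices have commutative centralizers, and hence it extends to an embedding of $\C\otimes_KS$.

Now assume (C) or (D), and let $\det\chi\ne1$. Then $\delta=2$ if $K$ is real and $\delta=3$ otherwise. We claim that $\vcd(R^1)\le\delta$. This is clear under (C). Under (D), $\psi(R^1)$ is discrete in $\SL_2(\C)$, and if $K$ is real it is conjugate into $\SL_2(\R)$ by the Skolem--Noether theorem. So it acts properly on hyperbolic $\delta$-space, and the claim follows. By (\ref{vcd}), $(p-1)\delta\le n-1\le1$. Hence $p=1$, which means that $K$ is $\Q$ or imaginary quadratic. This proves (X).

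Finally assume (X). If $\det\chi=1$, then $S$ is totally definite. Otherwise replace $G$ by $G/\ker\chi$. This group has cyclic centre, so it has an abelian subgroup of index $2$ by Lemma~\ref{Wedge}. Part 3 of Lemma~\ref{Induced} now gives (E).
\end{proof}

\section{(F) implies (X)}

Let $G$, $N$, $e$ and $x$ be as in Section 1. We single out five types of such groups. The first two are:
\begin{itemize}
\item[(I)] $e$ divides $4$ or $6$.
\item[(II)] $a^x=a^k$ for all $a\in N$, where $(e,k)\in\PP$.
\end{itemize}
In the other three, $e\in\{8,12\}$ and $N=\GEN{y}_e\times B$ with $B^{e/2}=1$, and there is $s\in B$ such that:
\begin{itemize}
\item[(III)] $y^x=ys$, \ $s^2=1$, and $B$ is central.
\item[(IV)] $y^x=y\inv s$, \ $s^2=1$, \ $x$ inverts $B$, and $x^2\in y^{e/2}\GEN{s}$.
\item[(V)] $e=8$, \ $y^x=y\inv s$, \ $B=\GEN{s}_4\times E$ is central, $E^2=1$, and $x^2\in y^4\GEN{s}$.
\end{itemize}

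\begin{lemma}\label{Types}
Groups of types (I)--(V) satisfy (X).
\end{lemma}

\begin{proof}
We use Lemma~\ref{Criterion}, which settles (I) and (II) at once. In the other types let $\lambda$ have order $e$. Then $\lambda(y)^{e/2}=-1$, because $B^{e/2}=1$.

Put $k=1$ in type (III) and $k=-1$ in type (IV). Evaluating on $y$ and on $B$, we see that $\lambda$ has multiplier $k$ if $\lambda(s)=1$, and $k+e/2$ if $\lambda(s)=-1$. In type (V) we have $\lambda(s)=\lambda(y)^c$ with $c$ even, and $\lambda$ has multiplier $c-1$, since $c(c-1)\equiv c\pmod 8$.

Thus the multiplier is $-1$ only in types (IV) and (V), and only if $\lambda(s)=1$. In that case $\lambda(x^2)=\lambda(y)^{e/2}=-1$. So $(*)$ holds.
\end{proof}

To prove that (F) implies (X) we may take $G=A\times H$, with $M\ne1$ in case 4. Suppose first that $H\ne\U_1,\U_2$. In cases 1--3, let $N$ be generated by $A$, $x^2$ and the elements $y,t$ or $y_i,t_i$. In case 4, let $N=A\times M\times Q$.

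For $H=\W_{1n}$, $\V_{1n}$, $\T_{1n}$ and $M\rtimes\W_{1n}$, the group $G$ has type (I). For $H=\T_{2n}$, $\V_{2n}$, $M\rtimes C_8$ and $\W_{2n}$ it has type (II), with $(e,k)=(8,3)$, $(8,5)$, $(12,5)$ and $(12,7)$ respectively. The table gives the data for the other five families in terms of the generators of $H$. We write $A=\GEN{a}_3\times A_0$ in its second row and $M=\GEN{a}_3\times M_0$ in its fourth.
\[
\begin{array}{l|cc|ccc|l}
H&\text{type}&e&x&y&s&B\\\hline
\V&\text{(III)}&8&x&y&t&A\times\GEN{t,x^2}\\
\W&\text{(III)}&12&x&ay&t&A_0\times\GEN{t,x^2}\\
\T_{3n}&\text{(IV)}&8&x&y_1&y_1^2t_1\inv&A\times\GEN{s,y_2,\dots,y_n}\\
M\rtimes\W_{21}&\text{(IV)}&12&y_1&ax&x^2y_1^2&A\times M_0\times\GEN{s}\\
\T&\text{(V)}&8&x&y&y^2t\inv&A\times\GEN{s}
\end{array}
\]
In the last three rows the condition on the square holds because $x^2=y_1^4$, $y_1^2=(ax)^6s$ and $x^2=y^4s^2$ respectively. So Lemma~\ref{Types} applies.

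Now let $H=\U_{1+\varepsilon}$ with $\varepsilon\in\{0,1\}$. As $G'$ is central of exponent $2$, the maps $g\mapsto g^4$ and $g\mapsto(g,y_1)^\varepsilon$ are homomorphisms. They agree on $A$ and on the $y_k$, so they are equal. Let $\rho$ be a non-linear irreducible representation, with character $\chi$. Its degree is $2$, since $\chi(1)^2\le[G:Z(G)]\le8$. If $\rho(g)$ is scalar, then $\rho(g)^4=\rho((g,y_1))^\varepsilon=1$. If not, then $\rho((g,h))=-1$ for some $h$, so $\rho(g)$ is conjugate to $-\rho(g)$ and $\chi(g)=0$. Thus $\Q(\chi)\subseteq\Q(i)$, and (X) holds.

\section{(X) implies (F), for groups with an abelian subgroup of index 2}

Let $G$, $N$, $e$ and $x$ again be as in Section 1. Replacing $x$ by an odd power, we assume that it is a $2$-element.

\begin{proposition}\label{Key}
If $G$ satisfies (X), then it is of one of the types (I)--(V).
\end{proposition}

\begin{proof}
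By Lemma~\ref{Criterion} we may assume that $e\in\{8,12\}$ and that $(*)$ holds. Choose $\lambda\in\widehat N$ of order $e$, with multiplier $k$. We take $k=-1$ if possible and, failing that, $k=1$ if possible. Put $B=\ker\lambda$ and $\xi=\xi_e$, and pick $y$ with $\lambda(y)=\xi$. Then
$$N=\GEN{y}_e\times B,\qquad B^x=B,\qquad y^x=y^ks\quad\text{for some }s\in B.$$
Identify $\widehat B$ with the group of characters of $N$ that are trivial on $y$. Define a homomorphism $c:\widehat B\to\Z/e\Z$ by $\mu(s)=\xi^{c(\mu)}$. Its image is generated by $m=e/|\GEN{s}|$.

For each $\mu\in\widehat B$, the character $\lambda\mu$ sends $y$ to $\xi$ and $y^x$ to $\xi^{k+c(\mu)}$. So it has order $e$, and the multiplier provided by $(*)$ is $k+c(\mu)$. Evaluating on $B$ gives
\begin{equation}\label{Eigen}
\mu(b^x)=\mu(b)^{k+c(\mu)}\qquad(b\in B,\ \mu\in\widehat B).
\end{equation}
The $\mu$ with $c(\mu)=m$ form a coset of $\ker c$ which generates $\widehat B$. Hence
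\begin{equation}\label{Power}
b^x=b^{k+m}\qquad(b\in B).
\end{equation}

Every element of $k+m\Z$ is the multiplier of some $\lambda\mu$, and so is prime to $e$. Thus each prime factor of $e$ divides $m$. This leaves two possibilities: either $s^2=1$, or $e=8$ and $m=2$. If $s\ne1$, then $k+m\Z$ contains $1$ or $-1$, since these are the only units modulo $e/2$, and our choice of $\lambda$ gives $k=\pm1$. So if $k\ne\pm1$, then $s=1$ and $G$ has type (II) by (\ref{Power}). From now on $k=\pm1$.

We claim that $B^{e/2}=1$. If not, the $\mu\in\widehat B$ with $\mu^{e/2}\ne1$ form the complement of a proper subgroup, so they generate $\widehat B$. For any such $\mu$, the character $\nu=\lambda^8\mu$ has order $e$ and $\nu(y^3)=1$. As $\nu$ has a multiplier, $1=\nu((y^3)^x)=\mu(s)^3$. Since $s^4=1$, we get $\mu(s)=1$. Therefore $s=1$, and $x$ acts on $N$ as the $k$-th power. Since $G$ is not abelian, $k=-1$. By $(*)$, the characters $\lambda$, $\lambda\mu$ and $\lambda^8\mu$ all take the value $-1$ at $x^2$. But the first two values give $(\lambda^8\mu)(x^2)=1$. This contradiction proves the claim.

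If $k=-1$, then $(*)$ gives $(\lambda\mu)(x^2)=-1=(\lambda\mu)(y^{e/2})$ whenever $\mu(s)=1$. The kernels of these characters $\lambda\mu$ intersect in $\GEN{s}$, so $x^2\in y^{e/2}\GEN{s}$.

If $s^2=1$, then $B^m=1$, so (\ref{Power}) reads $b^x=b^k$ and $G$ has type (III) or (IV). Otherwise $e=8$ and $m=2$. Then $-1\in k+m\Z$, so $k=-1$, and $B$ is central by (\ref{Power}). Now (\ref{Eigen}) shows that $\mu^2=1$ whenever $\mu(s)=1$, that is, $B/\GEN{s}$ has exponent at most $2$. As $s$ has order $4$ and $B^4=1$, the subgroup $\GEN{s}$ is a direct factor of $B$. So $G$ has type (V).
\end{proof}

To deduce (F), we name in each type elements of $G$ which satisfy the relations of a listed group $H$ and which, together with a central subgroup of suitable exponent, generate $G$. Let $N_2$ and $N_3$ be the Sylow $2$- and $3$-subgroups of $N$. For $a\in N$, the commutator $(a,x)=a(a^x)\inv$ is always inverted by $x$.

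\smallskip
{\it Type (I).} Let $y_1,\dots,y_n$ generate $N_2$. If $e$ divides $4$, then $x^8=1$ and $G$ is a quotient of $\T_{1n}$. If $e$ divides $6$, then $x^4=1$ and $N_3=C\times M$, with $C$ centralized and $M$ inverted by $x$. So $G$ is a quotient of $C\times(M\rtimes\W_{1n})$.

\smallskip
{\it Type (II).} Since $x$ centralizes $x^2\in N$, we have $x^{2(k-1)}=1$. As $x$ is a $2$-element, $x^4=1$ if $k=3$ or $7$, and $x^8=1$ if $k=5$. Let $y_1,\dots,y_n$ generate $N_2$. For $(e,k)=(8,3)$, $(8,5)$, $(12,5)$ and $(12,7)$ we find that $G$ is a quotient of $\T_{2n}$, $\V_{2n}$, $N_2\times(N_3\rtimes C_8)$ and $N_3\times\W_{2n}$ respectively.

\smallskip
{\it Type (III).} The centre $Z=\GEN{y^2}\times B$ has exponent $e/2$ and contains $x^2$. So $x$ and $y^3$ are $2$-elements of order dividing $e$. Their commutator $s$ is central of order $2$, and $G=Z\GEN{x,y^3}$. Hence $G$ is a quotient of $Z\times\V$ if $e=8$, and of $Z\times\W$ if $e=12$.

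\smallskip
In the last two types $(xy^j)^2=x^2s^j$. So, by changing $x$, we can make $x^2$ any prescribed element of $y^{e/2}\GEN{s}$.

\smallskip
{\it Type (IV).} If $e=8$, arrange that $x^2=y^4$. Put $y_1=y$ and let $y_2,\dots,y_n$ generate $B$. Then $t_1=y^2s$, so $(y_1^2t_1)^2=1$ and $t_1^2=x^2$, while $t_i=y_i^2$ and $y_i^4=1$ for $i\ge2$. Thus $G$ is a quotient of $\T_{3n}$.

If $e=12$, arrange that $x^2=y^6s$ and put $w=y^3$. Then $w^4=x^4=1$ and $w^x=wx^2$, that is, $x^w=x\inv$. So $x$ and $w$ satisfy the relations of the generators $y_1$ and $x$ of $\W_{21}$. Moreover $N_3$ is inverted by $x$ and centralized by $w$, and $B\cap N_2$ is central of exponent at most $2$. Thus $G$ is a quotient of $(B\cap N_2)\times(N_3\rtimes\W_{21})$, as in the last case of (F).

\smallskip
{\it Type (V).} Arrange that $x^2=y^4s^2$. Then $t=(y,x)=y^2s\inv$ satisfies $t^4=1$ and $t^2=x^2$. So $G$ is a quotient of $E\times\T$.

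\section{(X) implies (F), for the remaining groups}

\begin{lemma}\label{Centre}
In a non-abelian group satisfying (X), the order of a central element divides $4$ or $6$.
\end{lemma}

\begin{proof}
Let $z$ be central of order $r$. A faithful linear character of $\GEN{z}$ induces a faithful character of the whole group, which must have a non-linear irreducible constituent $\chi$. In the representation affording $\chi$, the element $z$ acts as a scalar $\xi$ of order $r$. If $\det\chi=1$, then $\xi^2=1$. Otherwise $\xi=\chi(z)/2$ has degree at most $2$ over $\Q$.
\end{proof}

Let $G$ be a non-abelian group which satisfies (X) and has no abelian subgroup of index $2$. Put $Z=Z(G)$ and $V=G/Z$, and identify $G'$ with $\Lambda^2V$ by Lemma~\ref{Wedge}. For $g\in G$, the commutators $(g,h)$ form a central subgroup $G_g=\overline g\wedge V$, which is properly contained in $G'$. So $G/G_g$ is non-abelian, and Lemma~\ref{Centre} applies to the image of $g$, which is central there. Note also that $\overline g\wedge w=0$ in $\Lambda^3V\cong\F_2$ for every $w\in G_g$.

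Suppose that $Z$ has an element $z$ of order $3$. Applying Lemma~\ref{Centre} to $gz$ in $G/G_g$, we get $g^2\in G_g$, and hence $\overline g\wedge g^2=0$, for every $2$-element $g$. Choose $y_1,y_2,y_3$ in a Sylow $2$-subgroup, mapping to a basis $v_1,v_2,v_3$ of $V$. For $g=y_1^{a_1}y_2^{a_2}y_3^{a_3}$ with $a_i\in\{0,1\}$ we obtain, in additive notation,
$$0=\overline g\wedge g^2=\Big(\sum_l a_lv_l\Big)\wedge\Big(\sum_i a_i\,y_i^2+\sum_{i<j}a_ia_j\,v_i\wedge v_j\Big).$$
Add these eight equations. Each monomial that omits one of $a_1,a_2,a_3$ has an even sum, so what remains is $0=3\,v_1\wedge v_2\wedge v_3$. This is a contradiction.

By Lemma~\ref{Centre}, it follows that $Z^4=1$. So $G$ is a $2$-group, and the same lemma gives $g^4\in G_g$ for all $g$. As $G'$ is central of exponent $2$, the map $g\mapsto g^4$ induces a linear map $f:V\to\Lambda^2V$, and $v\wedge f(v)=0$ for all $v$. Thus $u\wedge f(v)$ is an alternating form on a space of dimension $3$, and we can choose a basis $v_1,v_2,v_3$ with $v_1$ in its radical. Such a form is determined by its value at $(v_2,v_3)$, so it equals $\varepsilon\,u\wedge v_1\wedge v$ for some $\varepsilon\in\{0,1\}$. Hence $f(v)=\varepsilon\,v_1\wedge v$.

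If $y_1,y_2,y_3$ are preimages of this basis, then
$$y_1^4=1,\qquad y_2^4=t_{12}^{\,\varepsilon},\qquad y_3^4=t_{13}^{\,\varepsilon}.$$
Therefore $G$ is a quotient of $Z\times\U_{1+\varepsilon}$, and Theorem~\ref{Main} is proved. \qed

\end{document}
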